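\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\title{Positive integral representations for the\\ Hartman--Watson density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
The integral formulae of Yor (1980) and Hariya (2019) express the
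Hartman--Watson density as an exponentially large factor times an
oscillatory Brownian expectation. We show that, for all values of the
parameters, the density is its saddle point approximation times the
expectation of a decreasing function of $|B_t|$ with values in $(0,1]$,
and we give the optimal linear lower bound for this function. This proves
the conjectures of Pirjol (2021, 2025) on the steepest descent integrand,
and with them the sharp uniform bound $t/70$ for the relative error. We
also obtain a Stieltjes representation of the density with a positive
elementary integrand. Applications include two-sided estimates for all
times and a positive formula for the laws of exponential functionals of
Brownian motion with arbitrary drift.
\end{abstract}

\section{Introduction}\label{s:intro}

Given a standard real Brownian motion $B=\{B_t\}_{t\ge0}$ and $\mu\in\R$,
consider the exponential functional
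\[
 A^{(\mu)}_t:=\int_0^te^{2(B_s+\mu s)}\,ds,\quad t>0.
\]
We refer to \cite{my} for its many applications. By a result of Yor
\cite{yor92}, its law is
\begin{equation}\label{e:Alaw}
 \frac{\pr(A^{(\mu)}_t\in dv)}{dv}
 =v^{\mu-1}\exp\Bigl(-\frac1{2v}-\frac{\mu^2t}{2}\Bigr)
 \int_0^\infty\frac{dr}{r}\,r^{\mu}e^{-vr^2/2}\,\Theta(r,t),\quad v>0.
\end{equation}
Here $\Theta(r,\cdot)$ is the unnormalized Hartman--Watson density
\cite{hw}. Its Laplace transform at $\la^2/2$ is the modified Bessel
function $I_{|\la|}(r)$.

Yor \cite{yor80} showed that for $r,t>0$,
\begin{equation}\label{e:yor}
 \Theta(r,t)=\frac{r}{\sqrt{2\pi^3t}}\int_0^\infty dx\,
 e^{(\pi^2-x^2)/(2t)}e^{-r\cosh x}\sinh x\,\sin\frac{\pi x}{t}.
\end{equation}
Hariya \cite[Theorem~1.1]{har} derived from \eqref{e:yor} a family of
representations in which $e^{\pi^2/(2t)}$ is lowered to $e^{\pi^2/(8t)}$.
One of them, also found by Jakubowski and Wi\'sniewolski \cite{jw}, is
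\begin{equation}\label{e:har}
 \Theta(r,t)=\frac{r}{2\pi}\exp\Bigl(\frac{\pi^2}{8t}\Bigr)
 \ex\Bigl[\cosh B_t\cos\Bigl(r\sinh B_t-\frac{\pi}{2t}B_t\Bigr)\Bigr].
\end{equation}
All these integrands oscillate, so the formulae show neither the sign nor
the size of $\Theta$. The resulting difficulty for small $t$ has been
approached through asymptotics \cite{bry,ger} and numerical Laplace
inversion \cite{bm}. The work closest to ours is that of Pirjol
\cite{p21,p25}. He moved the integral \eqref{e:yor} to a path of steepest
descent, obtained its expansion as $t\to0$ with $rt$ fixed, and proposed
bounds for the new integrand on numerical evidence. Our aim is a
representation like \eqref{e:har} that involves no cancellation, together
with a proof of those bounds.

For $\zeta>-\pi^2$, set
\[
 S(\zeta):=\frac{\sinh\sqrt\zeta}{\sqrt\zeta},\qquad
 R_k(\zeta):=\frac{\sqrt\zeta\,I_{k-1/2}(\sqrt\zeta)}{I_{k+1/2}(\sqrt\zeta)},
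 \quad k=0,1,2,\ldots.
\]
These functions are elementary: $R_0=\sqrt\zeta\coth\sqrt\zeta$,
$R_1=\zeta/(R_0-1)$ and $R_2=\zeta/(R_1-3)$. For $\rho>0$, let
$\zeta_\rho$ be the unique solution of $\rho S(\zeta)=1$ in
$(-\pi^2,\infty)$, and put
\[
 h(z):=\frac{z^2}{2}-\rho\cosh z,\qquad
 h_\rho:=h\bigl(\sqrt{\zeta_\rho}\bigr)=\frac{\zeta_\rho}2-R_0(\zeta_\rho).
\]
The saddle point approximation of \cite[Proposition~1]{p21} is
\[
 \hT(r,t):=\frac{\sqrt{R_1(\zeta_\rho)}}{2\pi t}\,e^{-h_\rho/t},
 \quad \rho=rt .
\]
The function $h$ is real on the curve
\[
 \Gamma_\rho:=\{x+iy:\ x>0,\ 0<y<\pi,\ \rho\sinh x\sin y=xy\},
\]
and we shall see that $\tau=h-h_\rho$ increases from $0$ to $\infty$ along
it. Let $V_\rho(\tau)$ be the value of $xy$ at the point with parameter
$\tau$, and define
\begin{equation}\label{e:defs}
 \vp_\rho(\tau):=\sqrt{\frac{2\tau}{R_1(\zeta_\rho)}}\;V_\rho'(\tau),
 \qquad
 c(\rho):=\frac{R_1\,(1+3R_2')}{12R_2^{2}}\bigg|_{\zeta=\zeta_\rho}.
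\end{equation}

\begin{thm}\label{t:main}
For all $r,t>0$, with $\rho=rt$,
\begin{equation}\label{e:main}
 \Theta(r,t)=\hT(r,t)\,\ex\bigl[\vp_\rho(B_t^2/2)\bigr].
\end{equation}
Moreover, the following hold for every $\rho>0$:
\begin{enumerate}
\item[\rm(i)] $\vp_\rho$ is strictly decreasing, with $\vp_\rho(0+)=1$ and
$\vp_\rho(\infty)=0$;
\item[\rm(ii)] $\vp_\rho(\tau)>1-2c(\rho)\tau$ for all $\tau>0$, and
$\vp_\rho(\tau)=1-2c(\rho)\tau+o(\tau)$ as $\tau\to0$;
\item[\rm(iii)] $0<c(\rho)\le1/70$, with equality only at $\rho=1$.
\end{enumerate}
Consequently $\Theta(\rho/t,t)/\hT(\rho/t,t)$ is strictly decreasing in
$t$, and for all $r,t>0$,
\begin{equation}\label{e:bound}
 1-\frac{t}{70}\le1-c(rt)\,t<\frac{\Theta(r,t)}{\hT(r,t)}<1 .
\end{equation}
The constant $c(\rho)$ is optimal for every $\rho$, and so $1/70$ is the
optimal uniform constant.
\end{thm}

\begin{rem}
(1) Formula \eqref{e:main}, without any information on $\vp_\rho$, is a
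rewriting of Pirjol's steepest descent integral. What is new is (i), the
inequality in (ii), (iii), and their consequences. In the notation of
\cite{p21,p25}, $\delta(\tau,\rho)=\vp_\rho(\tau)-1$ and
$\tilde g_2(\rho)=-2c(\rho)$. It is conjectured in \cite[Section~2.1]{p21}
and \cite[Section~3.2]{p25} that $\delta$ is negative, decreases to $-1$,
and satisfies $|\delta|\le|\tilde g_2|\tau\le\tau/35$. The error bound
$t/70$ of \cite[Proposition~1]{p25} is conditional on the last estimate.
Theorem~\ref{t:main} proves all of these statements.

\noindent
(2) Formulae \eqref{e:yor} and \eqref{e:har} arise from the integral in
\eqref{e:ray} below when it is taken along the lines $\im z=\pi$ and
$\im z=\pi/2$, respectively. By \eqref{e:max} we have
$h_\rho>h(i\pi/2)=-\pi^2/8$ unless $\rho=\pi/2$. Hence, for every other
$\rho$, the expectation in \eqref{e:har} is exponentially small as
$t\to0$. The expectation in \eqref{e:main} tends to $1$, uniformly in $r$.
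\end{rem}

The function $\vp_\rho$ is defined through the curve $\Gamma_\rho$. Our
second representation is also positive, and the only implicit quantity in
it is the number $h_\rho$. For $u>0$, set
\begin{align*}
 g_\rho(u):={}&\int_0^{2\pi}dy\,y\,e^{-u(h_\rho+y^2/2+\rho\cos y)}\\
 &+\int_0^\infty dx\,e^{-u(h_\rho-x^2/2+\rho\cosh x)}
 \Bigl\{x-e^{-2\pi^2u}\bigl(x\cos(2\pi ux)-2\pi\sin(2\pi ux)\bigr)\Bigr\}.
\end{align*}

\begin{thm}\label{t:st}
Both integrands in the definition of $g_\rho$ are positive, and for all
$r,t>0$, with $\rho=rt$,
\begin{equation}\label{e:st}
 \Theta(r,t)=\frac{e^{-h_\rho/t}}{\sqrt{8\pi^5t}}
 \int_0^\infty du\,\frac{g_\rho(u)}{1+tu}.
\end{equation}
In particular, $t\mapsto t^{3/2}e^{h_\rho/t}\,\Theta(\rho/t,t)$ is a
complete Bernstein function in the sense of \cite{ssv}.
\end{thm}

We give two applications. The lower bound in \eqref{e:bound} is empty for
large $t$, and the first application remedies this.

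\begin{prop}\label{p:two}
For all $r,t>0$, with $\rho=rt$,
\[
 0.746\ldots=\int_0^1du\,e^{-u^2}
 \le\frac{\sqrt{2\pi^3t^3}\;e^{h_\rho/t}}{V_\rho(t)}\,\Theta(r,t)\le1 .
\]
\end{prop}

The second concerns the law of $A^{(\mu)}_t$. The formulae for it in
\cite{duf} and \cite[Proposition~1.2]{har} are oscillatory. The following
one is a double integral with a positive elementary integrand, in the
spirit of Kanter's formula for stable laws \cite{kan}.

\begin{prop}\label{p:law}
For all $\mu\in\R$ and $t,v>0$,
\begin{align*}
 \frac{\pr(A^{(\mu)}_t\in dv)}{dv}
 ={}&\frac{v^{\mu-1}e^{-1/(2v)-\mu^2t/2}}{\sqrt{2\pi^3t^3}}
 \int_0^\infty dx\int_0^\pi dy\,(x\coth x-y\cot y)\,r(x,y)^\mu\\
 &\times\exp\Bigl(-\frac v2\,r(x,y)^2
 +\frac{y^2-x^2+2xy\coth x\cot y}{2t}\Bigr),
\end{align*}
where $r(x,y)=xy/(t\sinh x\sin y)$.
\end{prop}

Since the weight in \eqref{e:Alaw} is positive, \eqref{e:bound} also shows
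that this density lies between $1-t/70$ and $1$ times the expression
obtained by writing $\hT$ for $\Theta$ in \eqref{e:Alaw}. Such
approximations are used for Asian options in \cite{np}.

The paper is organized as follows. Section~\ref{s:main} contains the proof
of Theorem~\ref{t:main}, which rests on two differential inequalities along
$\Gamma_\rho$. Section~\ref{s:rest} proves Theorem~\ref{t:st} and the two
propositions. In Section~\ref{s:further} we show that the alternation of
signs behind \eqref{e:bound} does not persist to all orders. The appendix
proves an auxiliary result, Lemma~\ref{l:static}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We fix $\rho>0$ throughout. Let $j_{\nu,n}$ be the $n$-th positive zero of
the Bessel function $J_\nu$. The recurrence relations and the
Mittag-Leffler expansion for Bessel functions
\cite[Sections~3.71 and 15.41]{wat} give
\begin{equation}\label{e:rec}
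 R_k=2k+1+\frac{\zeta}{R_{k+1}},\qquad
 2R_k'=1-\frac{R_k}{R_{k+1}},\qquad
 \frac1{R_{k+1}}=\sum_{n\ge1}\frac{2}{\zeta+j_{k+1/2,n}^2}.
\end{equation}
Hence for $k\ge1$ the function $R_k$ is positive and concave on
$(-\pi^2,\infty)$, with $R_k'>0$, and
\begin{equation}\label{e:conc}
 R_k<R_{k+1},\qquad R_k(\zeta)\le2k+1+\frac{\zeta}{2k+3}.
\end{equation}
We write $a_n=j_{3/2,n}^2$. The only numerical facts that we need are
$a_1=(4.493\ldots)^2>20$ and $\pi^2<10$.

\subsection{The path of steepest descent}

Given $\al\ge0$ and $0\le\be<\pi^2$, put $p=\al\be$, $s=\al-\be$,
$R_+=R_1(\al)$, $R_-=R_1(-\be)$, and
\begin{gather*}
 k_n=\frac1{(a_n+\al)(a_n-\be)}=\frac1{a_n^2+sa_n-p},\qquad
 \sigma=\sum_n2a_nk_n,\qquad \om=3-p\sum_n2k_n,\\
 M_1=\sum_n2a_nk_n^2,\qquad M_2=\sum_n2a_n^2k_n^2 .
\end{gather*}
By \eqref{e:rec}, $R_+=\om+\sigma\al$ and $R_-=\om-\sigma\be$. Thus
$\sigma$ and $\om$ are the slope and the intercept of a chord of $R_1$,
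and $0<\om\le3$. We further set
\begin{gather*}
 \la=\frac\sigma\om,\qquad \xi=p\la^2,\qquad
 q=\frac{R_+R_-}{\om^2}=(1+\la\al)(1-\la\be)=1+s\la-\xi,\\
 \eta=\frac{R_+R_-M_1}{\sigma^3},\qquad \nu=\frac{\la M_2}{M_1},\qquad
 m=\frac{1+\xi}{\om q}.
\end{gather*}
All of these are continuous in $(\al,\be)$, and
\begin{equation}\label{e:triv}
 0\le\la\be<1,\qquad \nu\ge\la a_1>20\la>2\la\be .
\end{equation}

With $\al=x^2$ and $\be=y^2$, the equation of $\Gamma_\rho$ reads
$\rho S(\al)S(-\be)=1$, and $(\log S)'=1/(2R_1)$. So $\Gamma_\rho$ is a
smooth curve on which $d\al/R_+=d\be/R_-$. It starts at
$\sqrt{\zeta_\rho}\in[0,\infty)\cup i(0,\pi)$ and ends with
$\al\to\infty$, $\be\to\pi^2$. We parametrize it by $p\in(0,\infty)$ and
denote $d/dp$ by a dot.

\begin{lem}\label{l:flow}
Along $\Gamma_\rho$ we have
\begin{equation}\label{e:flow}
 \dot k_n=(1-\la a_n)k_n^2,\qquad \dot\la=\eta\la^3,\qquad
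 -\frac{\dot\om}{\om}=\frac{\eta\la^2}{q}(\nu+q-1)>0,\qquad
 \dot\tau=\frac m2 .
\end{equation}
Moreover $\dot m/m=Y:=X+Z>0$, where
\begin{equation}\label{e:XZ}
 X:=\frac{\dot\xi}{1+\xi}=\la^2\,\frac{1+2\xi\eta}{1+\xi},\qquad
 Z:=\frac{M_2+p\la M_1}{\om}=\frac{\eta\la^2}{q}(\nu+\xi).
\end{equation}
\end{lem}

\begin{proof}
Since $\be R_++\al R_-=(\al+\be)\om$, we have
\[
 \dot\al=\frac{R_+}{(\al+\be)\om},\qquad
 \dot\be=\frac{R_-}{(\al+\be)\om},\qquad \dot s=\la .
\]
This gives $\dot k_n$, and then $\dot\sigma=M_1-\la M_2$ and
\[
 -\dot\om=\sum_n2k_n^2\bigl\{a_n^2+sa_n-p+p(1-\la a_n)\bigr\}
 =M_2+(s-p\la)M_1 .
\]
The last expression is positive, because
$a_n+s-p\la=a_n-\be+\al(1-\la\be)>0$. It follows that
$\dot\la=(\dot\sigma-\la\dot\om)/\om=qM_1/\om=\eta\la^3$. Substituting
$M_1/\om=\eta\la^3/q$ gives the stated forms of $\dot\om/\om$ and $Z$.
Also $\dot q=(s-2p\la)\dot\la$, so the derivative of $\log(\om q)$ is
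$-Z$. Hence $\dot m/m=X+Z$.

To compute $\dot\tau$, note that $x\coth x=1+\al/R_+$ and
$y\cot y=1-\be/R_-$. At $z=x+iy\in\Gamma_\rho$ we therefore have
\[
 h'(z)=xy\Bigl(\frac y{R_-}-\frac{ix}{R_+}\Bigr),\qquad
 \dot z=\frac1{2(\al+\be)\om}\Bigl(\frac{R_+}x+\frac{iR_-}y\Bigr).
\]
Multiplying these,
\[
 \dot\tau=\frac{\be R_+^2+\al R_-^2}{2(\al+\be)\om R_+R_-}
 =\frac{\om^2+p\sigma^2}{2\om^3q}=\frac m2 . \qedhere
\]
\end{proof}

We mark values at $p=0$ by the subscript $0$ on $m$, $\la$ and $Y$. At
that point $k_n=1/\{a_n(a_n+\zeta_\rho)\}$, so that $\om=3$,
$\sigma=1/R_2$, $M_2=R_2'/R_2^2$ and $q=R_1/3$, all evaluated at
$\zeta_\rho$. Therefore
\begin{equation}\label{e:init}
 m_0=\frac1{R_1(\zeta_\rho)},\qquad c(\rho)=\frac{3Y_0}{4m_0}.
\end{equation}
Let $\bar m$ be the mean of $m$ over $(0,p)$. Then $\tau=p\bar m/2$
increases from $0$ to $\infty$, and $V_\rho(\tau)=\sqrt p$. Definition
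\eqref{e:defs} becomes
\begin{equation}\label{e:phi}
 \vp_\rho(\tau)=\frac{\sqrt{m_0\bar m}}{m}.
\end{equation}

\begin{lem}[cf.\ \cite{p21}]\label{l:sd}
For every $t>0$,
\begin{equation}\label{e:sd}
 \Theta(\rho/t,t)=\frac{e^{-h_\rho/t}}{\sqrt{2\pi^3t^3}}
 \int_0^\infty d\tau\,e^{-\tau/t}\,V_\rho'(\tau).
\end{equation}
\end{lem}

\begin{proof}
With $r=\rho/t$ and $z=x+i\pi$, the integrand in \eqref{e:yor} is
$\im(e^{-h(z)/t}\sinh z)$. We integrate by parts. The boundary term is
real, so
\begin{equation}\label{e:ray}
 \Theta(\rho/t,t)=\frac1{\sqrt{2\pi^3t^3}}\,
 \im\int_{i\pi}^{\infty+i\pi}dz\,z\,e^{-h(z)/t}.
\end{equation}
For $\pi/2\le y\le\pi$ we have $|e^{-h(x+iy)/t}|\le e^{(\pi^2-x^2)/(2t)}$.
By Cauchy's theorem we may therefore replace the ray by a path that goes
from $i\pi$ to $\sqrt{\zeta_\rho}$ along the coordinate axes and then
follows $\Gamma_\rho$. On the axes the form $ze^{-h(z)/t}dz$ is real. On
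$\Gamma_\rho$ we have $h=h_\rho+\tau$ and $\im(z\,dz)=d(xy)$.
\end{proof}

\subsection{Two differential inequalities}

The first inequality will give assertion (i).

\begin{lem}\label{l:K}
Put $K=pY$. Then $p^{1/4}K$ is nondecreasing along $\Gamma_\rho$.
\end{lem}

\begin{proof}
Since $\xi^2\eta=p^2\la qM_1/\om$, \eqref{e:XZ} gives $K=T_1+T_2+T_3$ with
the positive terms
\[
 T_1=\frac{\xi}{1+\xi},\qquad T_2=\frac{pM_2}{\om},\qquad
 T_3=\frac{p^2\la M_1}{\om}\Bigl(1+\frac{2q}{1+\xi}\Bigr).
\]
Clearly $\dot T_1>0$. It suffices to show that $p\dot T_2\ge-T_3/4$ and
$\dot T_3\ge0$. As $\la\be<1$, we have $\be(\la a_n-1)\le\la\be(a_n-\be)$,
and so
\begin{equation}\label{e:kdot}
 \frac{p\dot k_n}{k_n}\ge-\frac{\la\be\al}{a_n+\al}\ge-\la\be .
\end{equation}
For every $a>0$,
\[
 a\Bigl(\frac{2\la\be\al}{a+\al}-1\Bigr)
 \le\la\be\,\frac{a(\al-a)}{a+\al}\le\frac{p\la}{4}.
\]
Together with $\dot\om<0$, these two estimates yield
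\[
 p\dot T_2\ge\frac p\om\sum_n2a_n^2k_n^2
 \Bigl(1-\frac{2\la\be\al}{a_n+\al}\Bigr)
 \ge-\frac{p^2\la M_1}{4\om}\ge-\frac{T_3}4 .
\]

For $T_3$, we use \eqref{e:flow} and the relations
\[
 p\dot M_1\ge-2\la\be M_1,\qquad p\dot q=\xi\eta(q-1-\xi),\qquad
 p\dot\xi=\xi(1+2\xi\eta),
\]
the first of which comes from \eqref{e:kdot}. With $\theta=2q/(1+\xi+2q)$,
so that $\theta(1+\xi)/q=2(1-\theta)$, we get
\begin{align*}
 \frac{p\dot T_3}{T_3}
 &\ge2+\xi\eta-2\la\be+\xi\eta\,\frac{\nu+q-1}{q}
 +\theta\Bigl\{\xi\eta\,\frac{q-1-\xi}{q}
 -\frac{\xi(1+2\xi\eta)}{1+\xi}\Bigr\}\\
 &=\Bigl\{2(1-\la\be)-\frac{\theta\xi}{1+\xi}\Bigr\}
 +\xi\eta\Bigl\{\frac{\nu-1}{q}+\theta\,\frac{3+\xi}{1+\xi}\Bigr\}.
\end{align*}
Since $1+\xi\ge\la\be(1+\la\al)$, we have $1+\xi+q\ge1+\la\al$. Hence
$\theta\le2(1-\la\be)$, and the first bracket is nonnegative. The second
is positive if $\nu\ge1$. If $\nu<1$, then $\la\be<1/2$ by \eqref{e:triv}.
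In that case $2q\ge1+\la\al\ge1+\xi$, so $\theta\ge1/2$, while
\[
 \frac{1-\nu}{q}\le\frac{1-\la\be}{q}=\frac1{1+\la\al}\le\frac1{1+\xi}.
\]
So the second bracket is again positive.
\end{proof}

The second inequality will give assertion (ii). It requires two bounds
that do not involve the curve. Their proof is deferred to the appendix.

\begin{lem}\label{l:static}
For all $\al\ge0$ and $0\le\be<\pi^2$,
\[
 \eta\le\frac58,\qquad \nu\eta\ge\frac37(1-\la\be).
\]
\end{lem}

\begin{lem}\label{l:Z}
Along $\Gamma_\rho$ we have $\dot Z\le Z(Z+3X)$.
\end{lem}

\begin{proof}
Differentiating $\om Z=M_2+p\la M_1=M_1(\nu+\xi)/\la$ gives
\[
 \frac{\dot Z}{Z}=-\frac{\dot\om}{\om}+\la^2\,\frac{1+\xi\eta+E}{\nu+\xi},
 \qquad
 E:=\frac{2}{\la^2M_1}\sum_n2a_nk_n^3\,(\la a_n+\xi)(1-\la a_n).
\]
By \eqref{e:flow} and \eqref{e:XZ}, $-\dot\om/\om\le\eta\la^2+Z$. It is
therefore enough to prove
\begin{equation}\label{e:goal}
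 (1+\xi)(1+\xi\eta+E)\le(\nu+\xi)(3-\eta+5\xi\eta).
\end{equation}
If $\la a_1\ge1$, then $E\le0$ and $\nu\ge1$, and \eqref{e:goal} follows
from $\eta\le5/8$.

Suppose that $\la a_1<1$. Then
\[
 a_1k_1q=\la\cdot\frac{1-\la\be}{1-\be/a_1}\cdot
 \frac{\la^{-1}+\al}{a_1+\al}\ge\la,
 \qquad\text{so}\qquad
 \eta\la^2=\frac{qM_1}{\sigma}\ge\frac{2a_1k_1^2q}{\sigma}\ge\frac{2k_1}{\om}.
\]
Since $k_n\le k_1$ and $(\la a_n+\xi)(1-\la a_n)\le1/4+\xi$, we obtain
$E\le\om\eta(1/4+\xi)$. We insert this in \eqref{e:goal} and expand in
$\xi$. The difference of the two sides contains the term
$\xi^2\eta(4-\om)\ge0$, which we discard. It remains to show that
\begin{equation}\label{e:goal2}
 C_0+C_1\xi\ge1,\qquad
 C_0:=\nu(3-\eta)-\frac{\om\eta}4,\quad
 C_1:=2-2\eta+5\nu\eta-\frac{5\om\eta}4 .
\end{equation}
If $\nu\ge5/8$, then $\om\le3$ and $\eta\le5/8$ give
$C_0\ge(15-11\eta)/8>1$ and $C_1\ge2-21\eta/8>0$.

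If $\nu<5/8$, then $\la<1/32$ by \eqref{e:triv}. Put $b=1-\la\be$. By
\eqref{e:conc},
\[
 \om b=R_-\le3(1-\be/15)\le3(1-2\la\be)\le3b^2,
\]
so $\om\le3b$. Lemma~\ref{l:static} now yields
\[
 C_0\ge\Bigl(\frac37\cdot\frac{19}5-\frac{15}{32}\Bigr)b\ge b,\qquad
 C_1\ge\frac34+\Bigl(\frac{15}7-\frac{75}{32}\Bigr)b\ge\frac{123}{224}.
\]
Next, $\sigma$ increases with $\be$ and equals $1/R_2(\al)$ at $\be=0$.
Thus $32<\om/\sigma\le3R_2(\al)$. Also
$R_2(\al)=5+\al/R_3(\al)\le5+\al/R_2(\al)=R_++2$. Hence $R_+>26/3$ and
$\la\al=R_+/\om-1>17/9$. Since $\xi=\la\al\cdot\la\be$ and
$\frac{123}{224}\cdot\frac{17}9>1$, we get $C_1\xi\ge\la\be=1-b$. This
proves \eqref{e:goal2}.
\end{proof}

\begin{lem}\label{l:Y}
Along $\Gamma_\rho$ we have $Y\le Y_0\,(m/m_0)^{3/2}$.
\end{lem}

\begin{proof}
The variable $\xi$ increases from $0$. By Lemmas~\ref{l:flow} and
\ref{l:static},
\[
 \frac{d\log\la^2}{d\xi}=\frac{2\eta}{1+2\xi\eta}\le\frac{5/4}{1+5\xi/4},
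\]
so $\la^2\le\la_0^2(1+5\xi/4)$. By Bernoulli's inequality,
\[
 X\le\la_0^2\,\frac{(1+5\xi/4)^2}{1+\xi}\le U:=\la_0^2(1+\xi)^{3/2}.
\]
As $\dot U=\frac32UX$, Lemma~\ref{l:Z} and $X\le U$ give
\[
 \dot Z+\dot U\le Z^2+3ZX+\tfrac32UX\le\tfrac32(Z+U)(Z+X)
 =\tfrac32(Z+U)\,\frac{\dot m}m .
\]
At $p=0$ we have $Z+U=Y_0$. Hence $Y\le Z+U\le Y_0(m/m_0)^{3/2}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Formula \eqref{e:main} follows from \eqref{e:sd} and \eqref{e:defs} on
substituting $\tau=u^2/2$.

(i) The derivative of $p(m-\bar m)$ is $Km$. We apply Lemma~\ref{l:K}, and
then Chebyshev's integral inequality, noting that $m$ is increasing:
\[
 m-\bar m=\frac1p\int_0^pdu\,K(u)m(u)
 \le\frac{K}{p}\int_0^pdu\,\Bigl(\frac pu\Bigr)^{1/4}m(u)
 \le\frac43K\bar m .
\]
By \eqref{e:phi},
\[
 p\,\frac{d}{dp}\log\vp_\rho^2=\frac{m-\bar m}{\bar m}-2K\le-\frac23K<0 .
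\]
It is clear from \eqref{e:phi} that $\vp_\rho(0+)=1$. Since $Z>0$ and
$\dot\la>0$, we have $m/m_0\ge1+\xi\ge1+\la_0^2p$. Thus
$\vp_\rho^2\le m_0/m\to0$ as $p\to\infty$.

(ii) As $p\to0$, we have $m/m_0=1+Y_0p+o(p)$ and $\tau\sim m_0p/2$. So
\eqref{e:phi} and \eqref{e:init} give
$\vp_\rho(\tau)=1-2c(\rho)\tau+o(\tau)$.

Now regard $f=(m_0/m)^{1/2}$ as a function of $\tau$, and put
$\kappa=2Y_0/m_0=8c(\rho)/3$. By Lemma~\ref{l:Y},
$f'=-fY/m\ge-\kappa/2$. Let $u=\kappa\tau$. We must show that
$\vp_\rho(\tau)>1-3u/4$, and we may assume $u<4/3$. We have
$f(\tau)\ge1-u/2>0$, and $f(\tau')\le f(\tau)+\kappa(\tau-\tau')/2$ for
$\tau'\le\tau$. Since $1/\bar m=p/(2\tau)$ is the mean of $1/m$ with
respect to $d\tau'$ over $(0,\tau)$,
\[
 \frac1{\vp_\rho(\tau)^2}=\frac1{f(\tau)^4\,\tau}\int_0^\tau d\tau' f(\tau')^2
 \le\frac1{f(\tau)^2}+\frac{u}{2f(\tau)^3}+\frac{u^2}{12f(\tau)^4}
 \le\frac{1-u/2+u^2/12}{(1-u/2)^4}.
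\]
The claim follows because, for $0<u<4/3$,
\[
 \Bigl(1-\frac u2\Bigr)^4
 -\Bigl(1-\frac{3u}4\Bigr)^2\Bigl(1-\frac u2+\frac{u^2}{12}\Bigr)
 =\frac{u^2(20-18u+3u^2)}{192}>0 .
\]

(iii) Positivity of $c=c(\rho)$ is clear. Evaluate all functions at
$\zeta=\zeta_\rho$, and write $R_2=5+\ve$, so that $\ve>-5$ and
$\zeta=\ve R_3$. By \eqref{e:rec},
\[
 24R_2^3\,c=(3R_2+\ve R_3)\Bigl(5-\frac{3R_2}{R_3}\Bigr)
 =75-3\ve^2+5\ve R_3-\frac{9R_2^2}{R_3}.
\]
The bound $R_3\le7+\zeta/9$ from \eqref{e:conc} means that
$9/R_3\ge(9-\ve)/7$. Moreover
\[
 \ve(R_3-7-\ve)=\frac{\zeta^2}{R_3}\Bigl(\frac1{R_4}-\frac1{R_3}\Bigr)\le0 .
\]
Hence $24R_2^3\,c\le(300+180\ve+15\ve^2+\ve^3)/7$, which rearranges to
\[
 24R_2^3\Bigl(\frac1{70}-c\Bigr)\ge\frac{\ve^2(15+\ve)}5 .
\]
The right-hand side is positive unless $\ve=0$, that is, unless $\rho=1$.
Finally, $c(1)=3(1+3/7)/300=1/70$.

The monotonicity in $t$ follows from (i) and Brownian scaling, and
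\eqref{e:bound} follows from (i)--(iii) and $\ex[B_t^2]=t$. By (ii) and
dominated convergence, $(1-\Theta/\hT)/t\to c(\rho)$ as $t\to0$ with
$\rho$ fixed. This proves optimality.
\end{proof}

\section{Proofs of Theorem \ref{t:st} and of the propositions}\label{s:rest}

\subsection{Proof of Theorem \ref{t:st}}

Put $k=2\pi^2u$ and $\theta=2\pi ux$. The expression in braces in the
definition of $g_\rho$ equals
\[
 xe^{-k}\Bigl(e^k-\cos\theta+2k\,\frac{\sin\theta}{\theta}\Bigr).
\]
It is positive, since $e^k-\cos\theta>k$ and $\sin\theta/\theta\ge-1/\pi$.

The function $\zeta\mapsto h(\sqrt\zeta)$ has derivative
$(1-\rho S(\zeta))/2$. The entire function $S$ is nonpositive on
$[-4\pi^2,-\pi^2]$ and increasing on $[-\pi^2,\infty)$. Therefore
\begin{equation}\label{e:max}
 h(\sqrt\zeta)<h_\rho\quad\text{for all }\zeta\ge-4\pi^2,\ \zeta\ne\zeta_\rho .
\end{equation}
Let $\mathcal C$ be the positively oriented boundary of the half-strip
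$\{x>0,\ 0<y<2\pi\}$. By \eqref{e:max} and the identity
$h(x+2\pi i)=h(x)-2\pi^2+2\pi ix$, we have $\re h\le h_\rho$ on
$\mathcal C$.

Fix $\tau>0$. Inside the half-strip, $\im h=xy-\rho\sinh x\sin y$ vanishes
only on $\Gamma_\rho$, because it is positive for $\pi\le y<2\pi$. So the
equation $h(z)=h_\rho+\tau$ has exactly one solution $z(\tau)$ there, and
it is simple since $\dot\tau>0$. As $|h|$ grows exponentially with $x$,
the residue theorem gives
\[
 \int_{\mathcal C}\frac{z\,dz}{\tau+h_\rho-h(z)}
 =-2\pi i\,\frac{z(\tau)}{h'(z(\tau))}
 =-2\pi i\,\frac{d}{d\tau}\frac{z(\tau)^2}{2}.
\]
The real part of the right-hand side is $2\pi V_\rho'(\tau)$. On the left,
we write $1/(\tau+h_\rho-h)=\int_0^\infty du\,e^{-u(\tau+h_\rho-h)}$.
Fubini's theorem applies because
$\int_{\mathcal C}|z\,dz|/(\tau+h_\rho-\re h)<\infty$. Parametrizing the
three sides of $\mathcal C$ shows that
\[
 \re\int_{\mathcal C}dz\,z\,e^{-u(h_\rho-h(z))}=g_\rho(u).
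\]
Consequently
\[
 V_\rho'(\tau)=\frac1{2\pi}\int_0^\infty du\,e^{-\tau u}g_\rho(u).
\]
Inserting this in \eqref{e:sd} and integrating in $\tau$ gives
\eqref{e:st}. The last assertion holds because the function in question is
a positive mixture of the functions $t/(1+tu)$. \qed

\subsection{Proofs of Propositions \ref{p:two} and \ref{p:law}}

\begin{proof}[Proof of Proposition \ref{p:two}]
By Theorem~\ref{t:main}(i), $V_\rho$ is increasing and concave. Also
$V_\rho(\tau)/\sqrt\tau=\sqrt{2/\bar m}$ is decreasing. After an
integration by parts, the integral in \eqref{e:sd} becomes
$\int_0^\infty du\,e^{-u}V_\rho(tu)$. This is at most $V_\rho(t)$ by
Jensen's inequality, and it is at least
\[
 V_\rho(t)\int_0^\infty du\,e^{-u}\min\{\sqrt u,1\}
 =V_\rho(t)\int_0^1du\,e^{-u^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:law}]
The map $(x,y)\mapsto(\rho,V)=(xy/(\sinh x\sin y),\,xy)$ is a bijection of
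$(0,\infty)\times(0,\pi)$ onto $(0,\infty)^2$, because $V$ parametrizes
each $\Gamma_\rho$. A direct computation gives
\[
 \frac{d\rho}{\rho}\,dV=(x\coth x-y\cot y)\,dx\,dy,\qquad
 h_\rho+\tau=\frac{x^2-y^2}2-xy\coth x\cot y .
\]
Now insert \eqref{e:sd} in \eqref{e:Alaw}, with $r=\rho/t$ and
$V_\rho'(\tau)\,d\tau=dV$, and change variables.
\end{proof}

\section{A further discussion}\label{s:further}

Inequality \eqref{e:bound} says that the first two partial sums of the
asymptotic series of $\Theta/\hT$ enclose this ratio. One may ask whether
the same is true to all orders. For $\rho=1$ the series is
\[
 \frac{\Theta(1/t,t)}{\hT(1/t,t)}\sim\sum_{n\ge0}b_nt^n
 =1-\frac t{70}+\frac{7t^2}{11000}-\cdots .
\]
Its first six terms are computed in \cite[Section~3.1]{p25}. They
alternate in sign, and it is suggested there that the whole series does.
This is not the case.

\begin{prop}\label{p:alt}
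The sequence $(-1)^nb_n$ has infinitely many positive terms and infinitely
many negative terms.
\end{prop}

\begin{proof}
Let $\rho=1$ and $w=z^2/2$. Then
$h_1-h=\cosh\sqrt{2w}-1-w=w^2/6+\cdots$. Its derivative $S(2w)-1$ has the
sign of $w$ on $\R$, and is bounded away from $0$ as $|w|\to\infty$. Hence
the relation $\chi^2/2=h_1-h$ defines an increasing real-analytic
bijection $w=W(\chi)$ of $\R$, with $W'(\chi)=O(|\chi|)$ at infinity.

For small $\tau$ we have $V_1(\tau)=\im W(i\sqrt{2\tau})$. Therefore
$\vp_1(\tau)=F(-\tau)$ for small $\tau$, where
\[
 F(\chi^2/2):=\frac{W'(\chi)+W'(-\chi)}{2\sqrt3}.
\]
The function $F$ is analytic at every point of $[0,\infty)$, and
$F(u)=O(\sqrt u)$ as $u\to\infty$. By \eqref{e:main} and Watson's lemma,
$(-1)^nb_n$ is a positive multiple of the $n$-th Taylor coefficient of $F$
at $0$.

Suppose that these coefficients were eventually all nonnegative, or
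eventually all nonpositive. Then $F$ would be entire by Pringsheim's
theorem. Its growth on $[0,\infty)$ would force it to be a polynomial, and
then a constant. This contradicts $F'(0)=1/35$.
\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{lem}{0}

Here we prove Lemma~\ref{l:static}. By continuity we may assume $\al>0$.
We use the variables
\[
 D=R_+-3>0,\qquad \ve=3-R_-\in[0,3),\qquad \ell=5+D-R_2(\al),
\]
and write $R_+'=R_1'(\al)$ and $R_-'=R_1'(-\be)$. By \eqref{e:rec} and
\eqref{e:conc}, $\ell<2$ and
\begin{equation}\label{e:A1}
 \al=D(5+D-\ell),\qquad R_+'=\frac{2-\ell}{2(5+D-\ell)}.
\end{equation}

\begin{lem}\label{l:A}
We have $\ell\ge\ell_*:=2D/(7+2D)$, and
\begin{equation}\label{e:A2}
 R_+R_2'(\al)\ge\frac37,\qquad R_+R_+'\le\frac58,\qquad
 R_-R_-'\le\frac35,\qquad \be\le5\ve-\frac{\ve^2}2 .
\end{equation}
\end{lem}

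\begin{proof}
Regard $\ell$ as a function of $D$. Then $\ell(0+)=0$, and differentiating
the first relation in \eqref{e:A1} by means of the second gives
\[
 \frac{d\ell}{dD}=G(D,\ell):=1-\frac{\ell(5+D-\ell)}{D(2-\ell)},\qquad
 R_2'(\al)=\frac{\ell}{2D}.
\]
The function $G$ is decreasing in $\ell<2$, and
\[
 G(D,\ell_*)=\frac{2+\ell_*}{7+D}\ge\frac{14}{(7+2D)^2}=\frac{d\ell_*}{dD}.
\]
So $\ell-\ell_*$ is nondecreasing wherever it is negative. Since it
vanishes at $0+$, we conclude that $\ell\ge\ell_*$. It follows that
\[
 R_+R_2'(\al)\ge\frac{3+D}{7+2D}\ge\frac37,\qquad
 R_+R_+'\le\frac{21+10D+D^2}{35+15D+2D^2}\le\frac58,
\]
where the last inequality amounts to $2D^2-5D+7\ge0$.

Next, $\be=\ve R_2(-\be)$ and $R_2(-\be)\le5-\be/7$. Hence
$R_2(-\be)\le35/(7+\ve)\le5-\ve/2$. This gives the bound on $\be$, and
also
\[
 R_-R_-'=\frac{3-\ve}{2}\Bigl(1-\frac{3-\ve}{R_2(-\be)}\Bigr)
 \le\frac{42-2\ve-\ve^2-\ve^3}{70}\le\frac35 . \qedhere
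\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:static}]
We begin with the bound on $\nu\eta$. Both $e_n=1/(a_n+\al)$ and
$\gamma_n=a_n/(a_n-\be)$ are nonincreasing in $n$. Chebyshev's inequality
for the weights $2e_n$, followed by the Cauchy--Schwarz inequality, gives
\[
 M_2=\sum2e_n^2\gamma_n^2
 \ge\frac{\sum2e_n^2}{\sum2e_n}\sum2e_n\gamma_n^2
 \ge\frac{\sum2e_n^2}{(\sum2e_n)^2}\Bigl(\sum2e_n\gamma_n\Bigr)^2
 =R_2'(\al)\,\sigma^2 .
\]
By \eqref{e:A2},
$\nu\eta=(1-\la\be)R_+M_2/\sigma^2\ge\frac37(1-\la\be)$.

We turn to $\eta=\eta(\al,\be)$. Since
$R_1'(\zeta)=\sum2a_n/(a_n+\zeta)^2$, we have
$(\al+\be)^2M_1=R_+'+R_-'-2\sigma$. Also $(\al+\be)\sigma=D+\ve$. Therefore
\begin{equation}\label{e:A3}
 (D+\ve)^3\eta=R_+R_-\bigl\{(R_+'+R_-')(\al+\be)-2(D+\ve)\bigr\}.
\end{equation}
At $\be=0$ we have $R_-=3$ and $R_-'=1/5$, so \eqref{e:A1} and
Lemma~\ref{l:A} yield
\begin{equation}\label{e:A4}
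 \eta(\al,0)=\frac{3(3+D)(2D-7\ell)}{10D^2}
 \le\eta_*:=\frac{6(3+D)}{5(7+2D)}<\frac35 .
\end{equation}

\emph{The case $D\le2$.} Here $\eta_*\le6/11$. When $\be$ is raised from
$0$, the quantity $\sigma$ increases, and $M_1$ is multiplied by at most
$(1-\be/20)^{-2}$. Moreover $\sum2/a_n=1/5$ and $\sum2/a_n^2=1/175$, so
\[
 \frac{R_-}3=1-\frac13\sum_n\frac{2\be}{a_n-\be}
 \le1-\frac\be{15}-\frac{\be^2}{525}
 =\frac87\Bigl(1-\frac\be{20}\Bigr)^2-\frac{30-10\be+\be^2}{210}.
\]
As $30-10\be+\be^2>0$, the definition of $\eta$ gives
$\eta(\al,\be)\le\frac87\eta(\al,0)\le\frac{48}{77}<\frac58$.

\emph{The case $D\ge2$.} By \eqref{e:A1} and Lemma~\ref{l:A},
\[
 \al R_+R_+'\le L:=\frac{R_+D(2-\ell_*)}2=\frac{D(3+D)(7+D)}{7+2D}.
\]
Note that $L\ge D^2/2+3D$. Using \eqref{e:A2}, we find
\begin{align*}
 R_+R_-(R_+'+R_-')(\al+\be)\le{}&(3-\ve)\Bigl(L+\frac{25}8\ve\Bigr)\\
 &+\frac35(3+D)\Bigl\{D(5+D-\ell_*)+5\ve-\frac{\ve^2}2\Bigr\}.
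\end{align*}
We insert this in \eqref{e:A3} and expand in powers of $\ve$:
\begin{align*}
 (D+\ve)^3\Bigl(\frac58-\eta\Bigr)\ge{}&D^3\Bigl(\frac58-\eta_*\Bigr)
 +\Bigl(L-\frac{D^2}8-3D-\frac38\Bigr)\ve\\
 &+\frac{7D-79}{40}\,\ve^2+\frac58\,\ve^3 .
\end{align*}
The first term is positive by \eqref{e:A4}. The coefficient of $\ve$ is at
least $3(D^2-1)/8\ge9/8$, and that of $\ve^2$ is at least $-13/8$. Since
$9-13\ve+5\ve^2>0$ for every real $\ve$, we conclude that $\eta<5/8$.
\end{proof}

\end{document}
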